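\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Bez}{\mathrm{Bez}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
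\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The degree of the determinant orbit closure]{The asymptotic degree of the orbit closure of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\DD_n$ be the projective $\mathrm{GL}_{n^2}$-orbit closure of the $n\times n$ determinant. We show that for large $n$ an explicit integral gives the degree of $\DD_n$ with relative error at most $e^{-n^2}$, and we deduce that
\[
\deg \DD_n\sim \pi\, e^{13/6+2\zeta'(-1)}\; e^{-3n^2/2}\; n^{\,n^4-4n^2+29/6}.
\]
We obtain such formulas for determinantal hypersurfaces in any number $m\ge n^2$ of variables. The main step is an exact statement: for large $n$ and almost every highest weight, the multiplicity in the normalization of the coordinate ring equals the symmetric rectangular Kronecker coefficient. The proof needs no description of the boundary of the orbit.
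\end{abstract}

\maketitle

\section{Introduction}

The hypersurfaces in $\PP^{m-1}$ defined by the determinant of an $n\times n$ matrix of linear forms, together with their limits, form a projective variety $\DD_{n,m}$. For $m=n^2$ this is the orbit closure $\DD_n$ of the determinant, on which Mulmuley and Sohoni based their approach to the permanent versus determinant problem \cite{MS01}. Two basic problems about this variety are to decompose its coordinate ring into irreducible representations and to find its degree. The degree is the number of determinantal hypersurfaces through $\dim\DD_{n,m}$ general points.

Both problems have a natural upper bound. The coordinate ring $S$ lies in a ring $R$ of matrix semi-invariants, whose multiplicities are the symmetric rectangular Kronecker coefficients \cite{BLMW11}. The leading term of the Hilbert function of $R$ gives a B\'ezout number $\Bez_{n,m}\ge\deg\DD_{n,m}$. The difference is the contribution of the base scheme of $\operatorname{Proj}R\dashrightarrow\DD_{n,m}$, as in \cite[Proposition~4.4]{Ful98}. This scheme parametrizes linear spaces of singular matrices, for which no general classification is known.

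Previous work on the degree concerns small matrices. For $n=2$ the variety consists of quadrics of rank at most four, and its degree is classical \cite{HT84}. Leal, Lozano Huerta and Vite proved that $\deg\DD_{4,4}=320112$ \cite{LLV23}. The dimension of $\DD_{n,m}$ is known \cite{RV17}, and Hilbert series of semi-invariant rings are studied in \cite{Mak16}. We are not aware of a computation of $\deg\DD_n$ for any $n\ge3$, or of an asymptotic formula.

As for the coordinate ring, families of representations occurring in it are exhibited in \cite{Kum15,BIP19}. The coordinate ring of the orbit is a localization of that of $\DD_n$ \cite{BI17}, so the Kronecker bound is attained after a suitable large number of columns of height $n^2$ is added to a partition. The ring is not normal for $n\ge3$ \cite{Kum13}. H\"uttenhain and Lairez found the boundary of the orbit for $n=3$ by resolving the base scheme on the semistable locus \cite{HL16}. Boundary components for larger $n$ are constructed in \cite{LMR13,She26}.

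We prove that both upper bounds are nearly attained when $n$ is large and $m\ge n^2$. Theorem~\ref{thm:mult} shows that the normalization of $S$ has exactly the Kronecker multiplicity at every \emph{typical} partition. The typical partitions form an explicit polyhedral cone, and they account for all but a fraction $e^{-m}$ of $R$. Theorem~\ref{thm:degree} concludes that
\[
(1-e^{-m})\,\Bez_{n,m}\ \le\ \deg\DD_{n,m}\ \le\ \Bez_{n,m},
\]
and gives a closed asymptotic formula for the degree.

We do not obtain the exact degree, and the threshold on $n$ in our proof is very large. Partitions with a very long first row are not typical, so the results do not give a lower bound for the padded permanent.

\subsection{Examples}
The first example evaluates the B\'ezout number in a case with no base scheme. The second shows why a condition on the partition is needed.

\begin{example}[Quadrics]
For $n=2$ the integral in Proposition~\ref{prop:integral} reduces to
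\[
\Bez_{2,m}=\frac{2^{4m-10}}{\pi^2}\,(c_0c_4-c_2^2),\qquad c_j=\int_{\RR}\frac{x^j\,dx}{(1+x^2)^m}.
\]
For $m=4,5,6$ this gives $1,5,35$, the degrees of the varieties of quadrics of rank at most four.
\end{example}

\begin{example}[Skew-symmetric matrices]
Let $n\ge3$ be odd, and let $(A_1,\dots,A_m)$ be an orthonormal basis of the skew-symmetric matrices, followed by zeros. Then $\det(\sum x_iA_i)=0$. Both $\sum A_iA_i^*$ and $\sum A_i^*A_i$ are scalar, so the tuple is semistable \cite{KN79}. Hence some homogeneous $f\in R$ of positive degree does not vanish on it, and this $f$ is not integral over $S$. Thus Theorem~\ref{thm:mult} does not extend to all partitions.

Now complete this basis by a basis of the symmetric matrices multiplied by a parameter $t$. The determinant vanishes to order one at $t=0$, and its limit is the boundary form of \cite{LMR13}. An element of $R$ of polynomial degree $nd$ and highest weight $\lambda$ vanishes to order at least $\sum_{i>\binom n2}\lambda_i$. For large $n$ and typical $\lambda$ this exceeds $d$, so this arc does not obstruct integrality. Most of the paper extends this comparison to every arc.
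\end{example}

Section~\ref{sec:background} fixes notation and states the two main results that we quote. In Section~\ref{sec:dense} we study spaces of matrices in which every set of rows or columns can vary in many directions. In Section~\ref{sec:lattices} we move an arbitrary arc into a position governed by such a space, and we bound the order of its determinant. Section~\ref{sec:mult} proves the theorem on multiplicities. Section~\ref{sec:degree} evaluates the B\'ezout number and computes the degree asymptotically.

\section{Background}\label{sec:background}
This section introduces the rings to be compared and the lattices that represent arcs.

\subsection{Notations and conventions}
We work over $\CC$. Let $V=M_n(\CC)$ with $n\ge2$, let $N=n^2$, and let $m\ge N$. The group $H=\mathrm{SL}_n\times\mathrm{SL}_n$ acts on $V$ by $A\mapsto PAQ^T$. For a subspace $U\subset V$, we write $U^\perp$ for its annihilator under $\tr(AB)$. The \emph{corank} of $U$ is the corank of a general element. We write $\Delta$ for the Vandermonde product and $\Sch_\lambda$ for a Schur functor.

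\begin{convention}
Throughout, $L=n^{1/300}$. The phrase ``$n$ is large'' means that $n$ exceeds an absolute constant. Implied constants, and the constant $c>0$ in tail estimates, are absolute unless stated otherwise.
\end{convention}

\subsection{Semi-invariants and the B\'ezout number}\label{subsec:rings}
Let $\cP=\CC[V^m]$. The homogeneous coordinate ring of $\DD_{n,m}$ is the subalgebra $S\subset\cP$ generated by the coefficients of $\det(\sum x_iA_i)$. Let $R\subset\cP^H$ be the subring fixed by simultaneous transposition. In these rings a subscript $d$ refers to polynomials of degree $nd$.

By Frobenius \cite{Fro97}, the stabilizer of $\det$ in $\mathrm{GL}(V)$ is generated by $H$ and transposition. If a tuple spans $V$, the kernel of $\CC^m\to V$ is the vertex of its determinant. So two spanning tuples have the same determinant exactly when they are related by this stabilizer. It follows that
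\[
q:=\dim\DD_{n,m}=mN-2N+1
\]
and that $R$ and $S$ have the same fraction field. Since $R$ is normal, the normalization $\overline S$ satisfies $S\subset\overline S\subset R$.

\begin{definition}
The \emph{B\'ezout number} is $\Bez_{n,m}=\lim_{d\to\infty}q!\,d^{-q}\dim R_d$.
\end{definition}

The limit exists because $R$ is a finitely generated domain with $R_1\ne0$. The same limit for $S$, or for $\overline S$, is $\deg\DD_{n,m}$. The $H$-orbits of spanning tuples are closed, and transposition moves each of them. Hence $\cP^H$ contains a nonzero homogeneous element that changes sign under transposition. Multiplication by it exchanges the two eigenspaces, so
\begin{equation}\label{eq:two}
\dim(\cP^H)_d\sim2\dim R_d\qquad(d\to\infty).
\end{equation}

Cauchy's formula gives $\cP=\bigoplus\cP_\lambda$, where $\cP_\lambda=\Sch_\lambda V^*\otimes\Sch_\lambda\CC^m$ and $\lambda$ has at most $N$ rows. Put $R_\lambda=R\cap\cP_\lambda$. If $|\lambda|=nd$, the multiplicity of $\Sch_\lambda\CC^m$ in $R$ is the \emph{symmetric rectangular Kronecker coefficient} $\mathrm{sk}(\lambda,n\times d)$ \cite[\S5.2]{BLMW11}. This is the multiplicity of the Specht module $[\lambda]$ in the symmetric square of $[(d^n)]$.

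\subsection{Lattices}
Let $K$ be the field of Puiseux series in $t$, with valuation $\ord$ and valuation ring $\OO$. A bar denotes reduction to $\CC$. A \emph{lattice} is a finitely generated $\OO$-submodule $\Lambda$ that spans $M_n(K)$. By Smith normal form,
\[
\Lambda=\bigoplus_{i=1}^N\OO\,t^{w_i}B_i,\qquad w_1\le\dots\le w_N,
\]
where $B_1,\dots,B_N$ is a basis of $M_n(\OO)$. We call the rational numbers $w_i$ the \emph{weights} of $\Lambda$. Define
\[
U_a=\operatorname{span}\{\overline B_i:w_i\le a\}\subset V,\qquad e(\Lambda)=\min_{A\in\Lambda}\ord\det A .
\]
The space $U_a$ is the reduction of $t^{-a}\Lambda\cap M_n(\OO)$. The number $e(\Lambda)$ is the least order of a coefficient of $\det(\sum x_it^{w_i}B_i)$, and it is attained at a general $x\in\CC^N$.

A \emph{translate} of $\Lambda$ is a lattice $h\Lambda$ with $h\in H(K)$. Translation preserves $e(\Lambda)$ but may change the weights. Multiplication by $t^a$ adds $a$ to every weight and $na$ to $e(\Lambda)$. Optimization over translates is also used by Hirai \cite{Hir19} to compute degrees of noncommutative determinants.

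\subsection{Two quoted results}
A vector in a representation of $H$ is \emph{semistable} if some homogeneous invariant of positive degree does not vanish on it.

\begin{proposition}[{\cite[Lemma~5.3]{Mum77}}]\label{prop:ssred}
Let $W$ be a representation of $H$ and let $\omega\in W\otimes K$ be semistable. There are $h\in H(K)$ and $\sigma\in\mathbb Q$ such that $t^{-\sigma}h\omega$ lies in $W\otimes\OO$ and has semistable reduction.
\end{proposition}

The second result is a case of the intrinsic freeness theorem of Bandeira, Boedihardjo and van Handel.

\begin{proposition}[{\cite[Theorem~2.8]{BBvH23}}]\label{prop:free}
Let $X$ be a Hermitian $d\times d$ matrix with centered, jointly Gaussian entries. Suppose that $\EE X^2=I$ and that $\EE|\tr XM|^2\le v^2\tr M^*M$ for all $M\in M_d(\CC)$. Let $G$ be the Cauchy transform of the semicircle law on $[-2,2]$. Then for $\eta>0$,
\[
\Big|\EE\,\tfrac1d\tr(\ii\eta-X)^{-1}-G(\ii\eta)\Big|\le v^2\eta^{-5}.
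\]
\end{proposition}

The theorem in \cite{BBvH23} compares $X$ with its free model. When $\EE X^2=I$, each noncrossing pairing contributes $1$ to a moment of that model, so its law is the semicircle law. We will use only that $|G(\ii\eta)|\le1$.

\section{Dense spaces of matrices}\label{sec:dense}
In this section we prove that a space of matrices of small codimension contains an invertible matrix, provided that it satisfies a density condition. We also prove a version for pencils.

\begin{definition}
Let $k>0$. A subspace $U\subset M_n(\CC)$ is \emph{$k$-dense} if for every subspace $E\subset\CC^n$ the two spaces of restrictions
\[
U|_E=\{A|_E:A\in U\},\qquad U^T|_E=\{A^T|_E:A\in U\}
\]
have dimension at least $k\dim E$.
\end{definition}

This forces $k\le n$. Density is preserved by enlarging $U$ and by changes of basis on either side. Deleting $r<k$ rows and $r$ columns gives a $(k-r)$-dense subspace of $M_{n-r}(\CC)$, whose codimension is at most that of $U$.

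The proof of the next lemma adds up tangent spaces, in the manner of Terracini's lemma.

\begin{lemma}\label{lem:annihilator}
Let $U$ be $k$-dense and let $\cY\subset V$ be a subspace with $\dim\cY<k^2/2$. For general $A\in U$ there is no nonzero $Y\in\cY$ with $AY=YA=0$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then there is an irreducible locally closed set $Z\subset U\times\cY$, dominating $U$, on which $AY=YA=0$ and $Y$ has constant rank $r\ge1$. After shrinking $Z$ we may assume that $Z\to U$ is smooth.

For $(A,Y)\in Z$, let $T\subset\cY$ be the projection of the tangent space. Since the rank is constant, each $Y'\in T$ maps $\ker Y$ into $\im Y$. Differentiating $AY=0$ gives $AT=UY$, which has dimension at least $kr$ by density. As $A$ kills $\im Y$, we obtain
\begin{equation}\label{eq:tangent}
\operatorname{rank}\big(T\to\Hom(\CC^n/\ker Y,\ \CC^n/\im Y)\big)\ge kr .
\end{equation}

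Choose general points $(A_i,Y_i)\in Z$ successively, for integers $0\le i\le k/r$. Let $T_i$ be the corresponding spaces, and set
\[
I_i=\sum_{l<i}\im Y_l,\qquad J_i=\bigcap_{l<i}\ker Y_l .
\]
Both $I_i$ and the annihilator $J_i^\perp$ have dimension at most $ri\le k$. The lines in $J_i^\perp$ form a family of dimension at most $k-1$, and the vanishing of $A^T$ on any one line imposes at least $k$ conditions on $A\in U$. So $A_i^T$ is injective on $J_i^\perp$. Since $\im Y_i^T\subset\ker A_i^T$, it follows that $J_i+\ker Y_i=\CC^n$.

The natural map $\cY\to\Hom(J_i,\CC^n/I_{i+1})$ kills $T_l$ for $l<i$. Because $J_i$ surjects onto $\CC^n/\ker Y_i$, its rank on $T_i$ is at least $kr-r\dim I_i$, by \eqref{eq:tangent}. Therefore
\[
\dim\cY\ge\sum_{0\le i\le k/r}r(k-ri)\ge\int_0^k(k-x)\,dx=\frac{k^2}2,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:invertible}
A $k$-dense space $U$ with $\codim U<k^2/2$ contains an invertible matrix.
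\end{corollary}

\begin{proof}
Suppose that a general $A\in U$ is singular. Choose nonzero vectors $u,v$ with $Av=0$ and $u^TA=0$. Since $A$ has maximal rank in $U$, every $B\in U$ maps $\ker A$ into $\im A$. Thus $Y=vu^T$ lies in $U^\perp$. This contradicts Lemma~\ref{lem:annihilator} with $\cY=U^\perp$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $U$ be $k$-dense with $\codim U<k^2/8$, and let $B\in V$ have rank $r$. For general $A\in U$, the polynomial $\det(A+zB)$ is nonzero and has degree at least $\min(r,k/8)$.
\end{lemma}

\begin{proof}
First suppose that $r\le k/2$. In suitable bases $B$ is a diagonal projector. The coefficient of $z^r$ is then the minor of $A$ obtained by deleting $r$ rows and $r$ columns. These submatrices form a $k/2$-dense space of codimension less than $(k/2)^2/2$, so the coefficient is nonzero by Corollary~\ref{cor:invertible}.

Now let $r>k/2$ and put $D=\codim U$. A general $A\in U$ is invertible. Let $j$ be the degree of $\det(A+zB)$ for general $A$, and suppose that $j<k/8$. Write $M=A^{-1}B=M_0+M_1$, where $M_0$ and $M_1$ are the nilpotent and invertible blocks of the Fitting decomposition. Then $M_1$ has rank $j$.

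For $X\in U$, the derivative of $\det(A+zB)$ in the direction $X$ has degree at most $j$ in $z$. Hence $\tr((A+zB)^{-1}X)$ is bounded as $z\to\infty$. The coefficient of $z$ in the expansion of $(A+zB)^{-1}$ at infinity is $-M_0A^{-1}$, so $M_0A^{-1}\in U^\perp$. The rational map
\[
\psi:U\dashrightarrow V,\qquad \psi(A)=A^{-1}BA^{-1}=M_0A^{-1}+M_1A^{-1},
\]
therefore has image of dimension at most $D+2jn$.

On the other hand, $d\psi_A(X)=0$ means that $A^{-1}X$ anticommutes with $M$. Such a matrix is determined by its values on generators of the $\CC[M]$-module $\CC^n$. The number of generators needed is the largest dimension of an eigenspace, which is at most $\max(n-r,j)\le n-k/2$. So $d\psi_A$ has rank at least $nk/2-D$ on $U$. We obtain
\[
nk/2\le2D+2jn<k^2/4+kn/4\le nk/2,
\]
which is impossible.
\end{proof}

\section{Determinants on lattices}\label{sec:lattices}
We now apply Section~\ref{sec:dense} to the spaces $U_a$ attached to a lattice. We first show that a translation makes one of them dense, and then give two bounds for $e(\Lambda)$.

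\subsection{Balanced translates}
For an integer $1\le k\le n$, let $\sigma_k(\Lambda)$ be the supremum of $w_1+\dots+w_{kn}$ over all translates of $\Lambda$. The next proof uses operator scaling, in the sense of Gurvits \cite{Gur04}, on an exterior power of $V$. The exterior power keeps the norm of the resulting covariance operator bounded.

\begin{proposition}\label{prop:balanced}
The supremum $\sigma_k(\Lambda)$ is attained at a translate for which the space $U=U_{w_{kn}}$ is $k$-dense and has corank at most $2nk^{-1/5}$.
\end{proposition}

\begin{proof}
Put $s=kn$ and $W=\Hom(\bigwedge^s\CC^N,\bigwedge^sV)$. Choose an isomorphism $g:\OO^N\to\Lambda$. The vector $\bigwedge^sg\in W\otimes K$ is semistable, since its determinant is a nonvanishing invariant. By Proposition~\ref{prop:ssred} we may translate $\Lambda$ so that $t^{-\sigma}\bigwedge^sg$ is integral and has semistable reduction $\omega$. Necessarily $\sigma=w_1+\dots+w_s$, and the image of $\omega$ lies in $\bigwedge^sU$.

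Let $F$ be an invariant of degree $l>0$ with $F(\omega)\ne0$. Then $F(\bigwedge^sg)$ has order $l\sigma$. For any translate, with weights $w_i'$, the same element has order at least $l(w_1'+\dots+w_s')$. Thus $\sigma=\sigma_k(\Lambda)$.

Give $V$ and $W$ their standard Hermitian norms, and let $T\in\operatorname{End}V$ act on $\bigwedge^sV$ as a derivation. For $0\ne\xi\in W$ define a Hermitian operator $\rho_\xi$ on $V$ by
\[
\tr(\rho_\xi T)=\langle T\xi,\xi\rangle/\|\xi\|^2 .
\]
An orthogonal projector of rank one acts on $\bigwedge^sV$ as an orthogonal projector, so $0\le\rho_\xi\le I$. If $\xi$ has image in $\bigwedge^sU'$, then $\rho_\xi$ has image in $U'$, as one sees by taking for $T$ the projector onto the orthogonal complement of $U'$.

Choose $h_\nu\in H$ so that $h_\nu\omega$ converges to a vector $\xi$ of minimal norm in $\overline{H\omega}$. Semistability gives $\xi\ne0$. The operators $\rho_\nu=\rho_{h_\nu\omega}$ have image in $h_\nu U$ and converge to $\rho=\rho_\xi$. As in \cite{KN79}, minimality gives $\tr(\rho T)=0$ for $T$ in the Lie algebra of $H$. Since $\tr\rho=kn$, we have
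\begin{equation}\label{eq:marginal}
\tr(\rho T)=k\tr P\quad\text{if $T$ is left or right multiplication by $P$.}
\end{equation}

To prove density, fix $E\subset\CC^n$. There are subspaces $E_\nu$ of the same dimension with $\dim(h_\nu U)|_{E_\nu}=\dim U|_E$. Let $\Pi_\nu$ be right multiplication by the orthogonal projector onto $E_\nu$. The operator $\Pi_\nu\rho_\nu\Pi_\nu$ has norm at most one and rank at most $\dim U|_E$. By \eqref{eq:marginal} its trace tends to $k\dim E$. Hence $\dim U|_E\ge k\dim E$. The argument for $U^T$ is the same.

Finally, let $\delta$ be the corank of $U$. Every matrix $\rho(A)=\lim\rho_\nu(A)$ has corank at least $\delta$. Let $Z\in V$ be a circularly symmetric complex Gaussian vector with covariance $\rho/k$, and put
\[
X=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}.
\]
Then $\dim\ker X\ge2\delta$. Equation \eqref{eq:marginal} gives $\EE X^2=I$, and $\rho\le I$ allows $v^2=1/k$ in Proposition~\ref{prop:free}. Taking imaginary parts there gives
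\[
\frac{\delta}{n\eta}\le1+\frac1{k\eta^5}.
\]
Set $\eta=k^{-1/5}$ to conclude.
\end{proof}

We call a translate as in Proposition~\ref{prop:balanced} \emph{$k$-balanced}.

\subsection{Two bounds for the order of the determinant}
The first bound controls the effect of large weights.

\begin{lemma}\label{lem:first}
Suppose that $U_a$ is $k$-dense of corank $\delta$, and that $\codim U_b<k^2/2$ for some $b\ge a$. Then
\[
e(\Lambda)\le na+\delta(b-a).
\]
\end{lemma}

\begin{proof}
After scaling we may assume that $a=0$. Put $C_i=t^{\max(w_i,0)}B_i$ and $A=\sum x_iC_i\in\Lambda$, with $x\in\CC^N$ general. Then $\overline A$ is a general element of $U_0$, so exactly $\delta$ elementary divisors of $A$ are nonunits. It suffices to show that the largest order $\gamma$ of an elementary divisor is at most $b$.

The order of $\det A$ is the least order of a coefficient of $\det(\sum x_iC_i)$. Taking logarithmic derivatives gives $\tr(A^{-1}C_i)\in\OO$ for all $i$. Suppose that $\gamma>b$, and let $Y\ne0$ be the reduction of $t^\gamma A^{-1}$. Then $\overline AY=Y\overline A=0$, and $\tr(Y\overline B_i)=0$ whenever $w_i\le b$. So $Y\in U_b^\perp$, contrary to Lemma~\ref{lem:annihilator}.
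\end{proof}

The second bound controls small weights. The first paragraph of its proof is a valued form of Flanders' argument \cite{Fla62}, which underlies the factor two between commutative and noncommutative rank \cite{FR04}.

\begin{lemma}\label{lem:second}
Let $k\ge16$. Suppose that $U_b$ is $k$-dense and $\codim U_b<k^2/32$. Then $e(\Lambda)\le nb$, and some translate of $\Lambda$ has all its weights at least
\[
b-\frac{64}{k}\big(nb-e(\Lambda)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $b=0$. Put $\Lambda^+=\Lambda+M_n(\OO)$ and $\gamma=-e(\Lambda^+)\ge0$. Choose $C\in\Lambda^+$ with $\ord\det C=-\gamma$. For $X,X'\in\Lambda^+$, the polynomial $\det(I+yC^{-1}X+zC^{-1}X')$ has coefficients in $\OO$. Its coefficients of $y$, $z$ and $yz$ show that $\tr(C^{-1}XC^{-1}X')\in\OO$. Letting $X'$ range over $M_n(\OO)$ gives $C^{-1}\Lambda C^{-1}\subset M_n(\OO)$. With $P=(\det C)^{1/n}C^{-1}$, the translate $P\Lambda P$ therefore has all weights at least $-2\gamma/n$. It remains to prove
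\begin{equation}\label{eq:gain}
e(\Lambda)\le-\frac{k\gamma}{32n}.
\end{equation}

For $\gamma=0$ this is Corollary~\ref{cor:invertible}. Let $\gamma>0$, and choose $B\in\Lambda$ with $C-B\in M_n(\OO)$. Changes of basis over $\OO$ affect neither \eqref{eq:gain} nor the hypotheses. So we may assume that $B$ is diagonal with entries $t^{-\beta_l}$, where $\beta_1\ge\dots\ge\beta_n\ge-\infty$. The positive $\beta_l$ have sum at least $\gamma$. Let $j$ be the smaller of $\lfloor k/16\rfloor$ and the number of positive $\beta_l$. Then
\[
\beta_j>0,\qquad \beta_1+\dots+\beta_j\ge\frac{k\gamma}{32n}.
\]

Write $\beta=\beta_j$, and let $i+1,\dots,i+r$ be the indices $l$ with $\beta_l=\beta$. Thus $i<j\le i+r$. Take $A\in\Lambda\cap M_n(\OO)$ with $\overline A$ general in $U_0$. In the matrix $A+zt^\beta B$, multiply row $l$ by $t^{\beta_l-\beta}$ for each $l\le i$. The result has entries in $\OO[z]$, and its determinant reduces to
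\[
z^i\det(A'+zB').
\]
Here $A'$ is obtained from $\overline A$ by deleting the first $i$ rows and columns, and $B'$ is a diagonal projector of rank $r$.

The possible $A'$ form a $k/2$-dense space of codimension less than $(k/2)^2/8$. By Lemma~\ref{lem:pencil}, the displayed polynomial is nonzero of some degree $s\ge i+\min(r,k/16)\ge j$. The coefficient of $z^s$ in $\det(A+zB)$ therefore has order
\[
-\sum_{l\le i}(\beta_l-\beta)-s\beta\ \le\ -(\beta_1+\dots+\beta_j).
\]
A general value $z\in\CC$ now gives \eqref{eq:gain}.
\end{proof}

\section{Multiplicities in the normalization}\label{sec:mult}
In this section we combine the bounds of Section~\ref{sec:lattices}, for two different values of $k$, to prove that most semi-invariants are integral over $S$.

\begin{definition}\label{def:typical}
A vector $p_1\ge\dots\ge p_N\ge0$ with sum one is \emph{typical} if
\[
p_1\le\frac LN\qquad\text{and}\qquad p_{N+1-j}\ge\frac{j^2}{8N^3}\quad\text{for } n^{3/2}\le j\le N .
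\]
A nonzero partition $\lambda$ with at most $N$ rows is \emph{typical} if $\lambda/|\lambda|$ is typical.
\end{definition}

A typical partition need not have any column of height $N$.

\begin{proposition}\label{prop:key}
Let $n$ be large and let $p$ be typical. Every lattice with $e(\Lambda)\ge0$ has a translate with $\sum p_iw_i\ge0$.
\end{proposition}

\begin{proof}
Suppose that $\sum p_iw_i<0$ for every translate. Set
\[
k_1=\lfloor n/(4L)\rfloor,\qquad k_2=\lfloor n/L^9\rfloor .
\]
For $k\in\{k_1,k_2\}$ put $j=\lfloor k^2/64\rfloor$ and $\mu=j^3/(8N^3)$. We attach the subscript $1$ or $2$ to quantities depending on this choice. Then
\[
\mu_1\asymp L^{-6},\qquad \mu_2\asymp L^{-54},\qquad k_2^{-1/5}\asymp L^{-291/5}.
\]
So for large $n$ both choices satisfy
\[
k\ge16,\qquad j\ge n^{3/2},\qquad kn\le N-2j,\qquad 4k^{-1/5}\le\mu\le1 .
\]

In a $k$-balanced translate define
\[
a=w_{kn},\qquad b=w_{N+1-2j},\qquad \Sigma=\sum_{i\le kn}(a-w_i).
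\]
Thus $\sigma_k(\Lambda)=kna-\Sigma$ and $\codim U_b<k^2/32$. Each of the $j$ indices $N-2j<i\le N-j$ has $w_i\ge b$ and $p_i\ge j^2/(8N^3)$. Since every $p_i$ is at most $L/N$, we get
\[
0>\sum p_iw_i\ge a-\frac{L\Sigma}N+\mu(b-a).
\]
Proposition~\ref{prop:balanced} and Lemma~\ref{lem:first} give
\[
0\le\frac{e(\Lambda)}n\le a+\frac\mu2(b-a).
\]
Subtracting shows that $\mu(b-a)<2L\Sigma/N$. Substituting back yields
\begin{equation}\label{eq:ab}
\Sigma>0,\qquad |a|<\frac{L\Sigma}N,\qquad b<\frac{3L\Sigma}{\mu N}.
\end{equation}

In particular $k_1n|a|\le\Sigma/4$ for both choices of $k$. Hence
\[
\sigma_{k_1}(\Lambda)\le-\tfrac34\Sigma_1,\qquad \sigma_{k_2}(\Lambda)\le-\tfrac34\Sigma_2 .
\]
Summing the first $k_1n$ weights of the $k_2$-balanced translate gives
\[
\sigma_{k_1}(\Lambda)\ge k_1na_2-\Sigma_2\ge-\tfrac54\Sigma_2 .
\]
It follows that $\Sigma_2\ge\frac35\Sigma_1$, and so
\begin{equation}\label{eq:upper}
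\sigma_{k_2}(\Lambda)\le-\tfrac9{20}\Sigma_1 .
\end{equation}

Now apply Lemma~\ref{lem:second} to the $k_1$-balanced translate, with $b=b_1$. Since $e(\Lambda)\ge0$, it gives $b_1\ge0$ and a translate whose weights are all at least $-64nb_1/k_1$. By \eqref{eq:ab},
\[
\sigma_{k_2}(\Lambda)\ge-\frac{64k_2Nb_1}{k_1}\ge-\frac{192\,k_2L}{k_1\mu_1}\,\Sigma_1 .
\]
The last fraction is $O(1/L)$. For large $n$ this contradicts \eqref{eq:upper}, because $\Sigma_1>0$.
\end{proof}

\begin{theorem}\label{thm:mult}
Let $n$ be large, $m\ge n^2$ and $d\ge1$. If $\lambda$ is a typical partition of $nd$, then $R_\lambda\subset\overline S$. Equivalently, the multiplicity of $\Sch_\lambda\CC^m$ in the normalization of the coordinate ring of $\DD_{n,m}$ is exactly $\mathrm{sk}(\lambda,n\times d)$.
\end{theorem}

\begin{proof}
Suppose that $f\in R_\lambda$ does not lie in $\overline S$. Then $f$ has a pole along a prime divisor of $\operatorname{Spec}\overline S$. Take a general arc through a general point of this divisor. Its generic point lifts to a spanning tuple $g=(A_1,\dots,A_m)$ over the algebraically closed field $K$. All elements of $S$ take values in $\OO$ at $g$, while $\ord f(g)<0$.

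The lattice $\Lambda=\sum\OO A_i$ has $e(\Lambda)\ge0$. Since $f$ is $H$-invariant, Proposition~\ref{prop:key} lets us assume that $\sum\lambda_iw_i\ge0$. View $g$ as a map $K^m\to M_n(K)$, and factor it as $g=g_1t^wg_2$. Here $t^w$ is diagonal with entries $t^{w_i}$, and $g_1,g_2$ are defined over $\OO$.

The value $f(g)$ is a $\CC$-linear combination of the entries of
\[
\Sch_\lambda(g)=\Sch_\lambda(g_1)\,\Sch_\lambda(t^w)\,\Sch_\lambda(g_2).
\]
The weights of $\Sch_\lambda\CC^N$ lie in the convex hull of the permutations of $\lambda$. As $\lambda$ is decreasing and $w$ is increasing, every entry of $\Sch_\lambda(t^w)$ has order at least $\sum\lambda_iw_i$. Hence $\ord f(g)\ge0$, a contradiction.
\end{proof}

\section{Computing the degree}\label{sec:degree}
We first evaluate $\Bez_{n,m}$. We then show that the partitions which are not typical contribute a negligible part of it.

\subsection{The B\'ezout number}
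Let $\RR^n_0$ be the hyperplane $\sum a_j=0$ in $\RR^n$, with measure $da=da_1\cdots da_{n-1}$.

\begin{proposition}\label{prop:integral}
For all $n\ge2$ and $m\ge n^2$,
\[
\Bez_{n,m}=\frac{n^{q+2}}{2\,(n!)^2(2\pi)^{2n-2}}\int_{\RR^n_0\times\RR^n_0}\frac{\Delta(a)^2\Delta(b)^2\,da\,db}{\prod_{j,l}\big(1-\ii(a_j+b_l)\big)^m}.
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $n$ and $m$. The Molien--Weyl formula reads
\[
\sum_d\dim(\cP^H)_d\,t^{nd}=\int_{\mathrm{SU}(n)^2}\det(1-t\,u\otimes v)^{-m}\,du\,dv .
\]
Put $t=1-\varepsilon$ and let $\varepsilon\to0$. By \eqref{eq:two} the left side is asymptotic to $2\Bez_{n,m}(n\varepsilon)^{-q-1}$.

Apply Weyl's integration formula to the right side, with eigenangles $x=(\theta,\phi)$. Its normalizing constant is $(n!)^{-2}(2\pi)^{2-2n}$. Exactly $n$ points of the maximal torus act trivially on $V$, and they are central. Translation by them preserves the integrand. So the integral is $n$ times the integral over the region of points closer to the identity than to the others.

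Let $\psi_{jl}$ be the distance from $\theta_j+\phi_l$ to $2\pi\mathbb Z$. On this region, with $x$ the shortest representative, $\max\psi_{jl}$ is at least a constant multiple of $|x|$. Since $\psi_{jl}\le\psi_{jl'}+\psi_{j'l}+\psi_{j'l'}$, the same holds for at least two of the $\psi_{jl}$. Moreover $|1-te^{\ii(\theta_j+\phi_l)}|\asymp\varepsilon+\psi_{jl}$.

Substitute $x=\varepsilon(a,b)$ and multiply by $\varepsilon^{q+1}$. The integrand converges pointwise to the one in the statement. It is bounded by a constant multiple of $(1+|a|+|b|)^{2N-2n-2m}$, which is integrable in dimension $2n-2$. The result follows by dominated convergence.
\end{proof}

We evaluate this integral by expanding around a Gaussian, as Canfield and McKay do for the volume of the Birkhoff polytope \cite{CM09}. The standard facts on Gaussian matrices used below can be found in \cite{AGZ10}.

\begin{proposition}\label{prop:asymptotic}
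As $n\to\infty$, uniformly in $m\ge n^2$,
\[
\Bez_{n,m}\sim\frac{e^{13N/(6m)}}{2}\cdot\frac{n^{q+1}}{(2\pi)^{n-1}(mn)^{N-1}}\,\prod_{j=1}^{n-1}(j!)^2 .
\]
\end{proposition}

\begin{proof}
Put $z_{jl}=a_j+b_l$, so that $\sum z_{jl}=0$ and $\sum z_{jl}^2=n(|a|^2+|b|^2)$. Mehta's integral gives
\[
\int_{\RR^n_0}\Delta(a)^2e^{-mn|a|^2/2}\,da=\frac{(2\pi)^{(n-1)/2}}{\sqrt n\,(mn)^{(N-1)/2}}\prod_{j=1}^nj! .
\]
Give $a$ and $b$ independently the corresponding probability law. Then $\alpha=\sqrt m\,a$ and $\beta=\sqrt m\,b$ are the spectra of the traceless parts of independent GUE matrices, normalized to have limiting support $[-2,2]$. Set
\[
F=\prod_{j,l}(1-\ii z_{jl})^{-m}e^{mz_{jl}^2/2},\qquad \kappa=N/m\le1 .
\]
By Proposition~\ref{prop:integral} we must show that $\EE F=e^{13\kappa/6}+o(1)$. We may assume that $\kappa$ converges.

Write $s_r$ for the $r$th power sum, and let $y=\max|\alpha_j|+\max|\beta_l|$. There is an absolute $y_0$ such that
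\begin{equation}\label{eq:tail}
\Pr(y>s)\le e^{-cns^2}\qquad\text{for } s\ge y_0 .
\end{equation}
On the event $y\le y_0$, Taylor expansion gives
\[
\log F=-\frac{\ii\sqrt\kappa}3\big(s_3(\alpha)+s_3(\beta)\big)+\frac\kappa4\Big(\frac{s_4(\alpha)+s_4(\beta)}n+\frac{6s_2(\alpha)s_2(\beta)}{n^2}\Big)+O\Big(\frac1n\Big).
\]
In probability $s_2/n\to1$ and $s_4/n\to2$, so the second term is $5\kappa/2+o(1)$. If $X$ is the GUE matrix underlying $\alpha$, then $s_3(\alpha)=\tr(X^3-3X)+o(1)$ in probability. By Johansson's theorem \cite{Joh98}, $\tr(X^3-3X)$ converges in law to a centered Gaussian of variance $3$. The limit law of $F$ thus has mean $\lim e^{5\kappa/2-\kappa/3}=\lim e^{13\kappa/6}$.

It remains to justify the convergence of means. Put $u=(s_2(\alpha)+s_2(\beta))/n$, so that $u\le y^2$ and $\sum z_{jl}^2=\kappa u$. We have
\[
|F|\le\exp\Big(\frac m4\sum z_{jl}^4\Big)\le e^{y^2u/4}.
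\]
By \eqref{eq:tail}, the restriction of $F$ to the event $u\le\sqrt n$ is bounded in $L^2$.

For the complementary event, note that $z_{jl}^2\le2nu/m$. Concavity of the logarithm gives $\sum\log(1+z_{jl}^2)\ge\frac n2\log(1+2nu/m)$. Hence
\[
\prod|1-\ii z_{jl}|^{-m}\le(1+2nu/m)^{-mn/4}\le(1+2u/n)^{-n^3/4}.
\]
The variable $Nu$ is $\chi^2$ with $2N-2$ degrees of freedom. So the event $u>\sqrt n$ contributes to $\EE|F|$ at most
\[
e^{O(N)}\int_{\sqrt n}^\infty u^{N-2}(1+2u/n)^{-n^3/4}\,du\le e^{O(N)}n^N(1+2/\sqrt n)^{N-n^3/4},
\]
which tends to zero.
\end{proof}

\subsection{Almost all partitions are typical}
For $T>0$ let $W_T$ be the sum of the $R_\lambda$ with $T/2\le|\lambda|\le T$. Let $W_T'$ be the sum of those for which $\lambda$ is not typical.

\begin{proposition}\label{prop:most}
If $n$ is large and $m\ge n^2$, then
\[
\limsup_{T\to\infty}\frac{\dim W_T'}{\dim W_T}\le e^{-m}.
\]
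\end{proposition}

\begin{proof}
Put $r=2N-2=mN-q-1$ and $\varepsilon=N^{-3}$. Choose $r$ coordinate functions on $V^m$ that are algebraically independent over $R$. Multiply a basis of $W'_T$ by all monomials of degree at most $\varepsilon T$ in these coordinates. The products are linearly independent.

By Pieri's rule, the products lie in the sum of the $\cP_\nu$ such that $\nu$ is obtained from one of the partitions $\lambda$ in $W'_T$ by adding at most $\varepsilon T$ boxes. Each coordinate of $\nu/|\nu|$ is within $2\varepsilon$ of that of $\lambda/|\lambda|$. So $p=\nu/|\nu|$ lies in the set $\mathcal E$ defined by
\[
p_1>\frac L{2N}\qquad\text{or}\qquad p_{N+1-j}<\frac{j^2}{4N^3}\ \text{ for some } j\ge n^{3/2}.
\]

By Weyl's dimension formula, $\dim\cP_\nu$ is a polynomial in $\nu$ whose leading form is proportional to $\Delta(\nu)^2\prod\nu_i^{m-N}$. Let $x\in\RR_{>0}^N$ have density proportional to
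\[
\Delta(x)^2\prod x_i^{m-N}e^{-x_i},
\]
and let $\vartheta$ be the probability that the decreasing rearrangement of $x/\sum x_i$ lies in $\mathcal E$. Comparing dimensions by Riemann sums, we get
\[
\dim W_T'\cdot\frac{(\varepsilon T)^r}{r!}\le(\vartheta+o(1))\frac{((1+\varepsilon)T)^{mN}}{(mN)!}\qquad(T\to\infty).
\]
Also $\dim W_T\sim(1-2^{-q-1})\Bez_{n,m}\,(T/n)^{q+1}/(q+1)!$. Since $r!\,(q+1)!\le(mN)!$, the limit superior in the statement is at most
\begin{equation}\label{eq:loss}
2\vartheta\,(1+\varepsilon)^{mN}\varepsilon^{-r}\,\frac{n^{q+1}}{\Bez_{n,m}}\le\vartheta\,e^{O(m\log n)}.
\end{equation}
Here we used Proposition~\ref{prop:asymptotic} and the inequality $N\log m\le m\log N$.

We now bound $\vartheta$. The $x_i$ are the squared singular values of an $N\times m$ matrix of independent standard complex Gaussians. The usual tail bounds for its Frobenius and operator norms give
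\[
mN/2\le\sum x_i\le2mN,\qquad \max x_i\le Lm/4,
\]
outside an event of probability at most $e^{-cLm}$.

For $1\le j\le N$ put $a=j^2m/(2N^2)$. Consider the event that at least $j$ of the $x_i$ lie in $[0,a]$. Apply the bijection $x\mapsto x+\min(x,a)$ to each coordinate. It decreases no coordinate and no distance, and it doubles both on $[0,a]$. On this event it therefore multiplies the measure by at least
\[
2^{\,j(j-1)+j(m-N)+j}\,e^{-Na}\ \ge\ (2/\sqrt e)^{\,j^2m/N}.
\]
The image has measure at most one. So for $j\ge n^{3/2}$ the event has probability at most $e^{-cnm}$.

Outside all these events, the rearrangement of $x/\sum x_i$ is not in $\mathcal E$. Hence $\vartheta\le e^{-cLm}+Ne^{-cnm}$. Since $L/\log n\to\infty$, the bound \eqref{eq:loss} is at most $e^{-m}$ for large $n$.
\end{proof}

\subsection{The degree}
We can now prove the main theorem.

\begin{theorem}\label{thm:degree}
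If $n$ is large and $m\ge n^2$, then
\[
(1-e^{-m})\,\Bez_{n,m}\le\deg\DD_{n,m}\le\Bez_{n,m},
\]
where $\Bez_{n,m}$ is given by Proposition~\ref{prop:integral}. As $n\to\infty$, uniformly in $m\ge n^2$,
\[
\deg\DD_{n,m}\sim\pi\exp\Big(2\zeta'(-1)+\frac{13n^2}{6m}-\frac{3n^2}2\Big)\;m^{1-n^2}\;n^{(m-2)n^2+17/6}.
\]
\end{theorem}

\begin{proof}
By \S\ref{subsec:rings},
\[
\lim_{T\to\infty}\frac{\dim(\overline S\cap W_T)}{\dim W_T}=\frac{\deg\DD_{n,m}}{\Bez_{n,m}}.
\]
Theorem~\ref{thm:mult} gives $\dim(\overline S\cap W_T)\ge\dim W_T-\dim W_T'$, so the inequalities follow from Proposition~\ref{prop:most}. The asymptotic formula follows from Proposition~\ref{prop:asymptotic} and Barnes' estimate
\[
\prod_{j=1}^{n-1}j!\sim(2\pi)^{n/2}\,n^{n^2/2-1/12}\,e^{\zeta'(-1)-3n^2/4}.\qedhere
\]
\end{proof}

Taking $m=n^2$ gives the case of the orbit closure.

\begin{corollary}
The degree of the orbit closure of the $n\times n$ determinant satisfies
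\[
\deg\DD_n\sim\pi\,e^{13/6+2\zeta'(-1)}\;e^{-3n^2/2}\;n^{\,n^4-4n^2+29/6}\qquad(n\to\infty).
\]
\end{corollary}

\end{document}
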